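# Sharp Regret Bounds for Battery Control Under Cycle Aging and Time-Varying Penalty Prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A battery that is paid to track a signal must weigh mismatch penalties against rainflow cycle aging, without knowing the future. For fixed penalty prices, Shi, Xu, Tan, Kirschen and Zhang showed that a threshold policy stays within a constant of the offline optimum. We give a policy for arbitrary price sequences revealed online. Its regret is at most a constant plus an explicit measure of price variation. With fixed prices the variation term vanishes, and for power-law stress functions of exponent at least two our constant is at most two thirds of the earlier one. We also prove lower bounds for all randomized policies, even those that know the prices in advance. When the two penalty prices are equal, the bounds determine the minimax regret under a variation budget exactly. When the prices keep any fixed ratio, they determine it up to an additive constant.

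## I. Introduction

Frequency regulation and renewable smoothing pay a battery for following instructions that cannot be forecast. Following them wears the cells, and the wear grows faster than linearly with cycle depth. Since depth depends on the whole state of charge (SoC) profile, the cost of an action depends on both the past and the future.

Shi et al. [1] found a simple answer for constant penalty prices: follow the signal while the SoC range stays below a threshold. The resulting gap to the offline optimum, or *regret*, does not grow with the horizon. Two questions remain. The first, posed in [1] as future work, is what can be guaranteed when the prices are themselves uncertain. The second is how small the regret of any policy can be.

This paper makes three contributions.

1. We give an online policy whose regret is at most $G+V$ for every signal and every price sequence. Here $G$ depends only on the final prices and $V$ measures price variation.
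2. For fixed prices we lower the constant of [1] from $G+L$ to $G$, and we show that no policy can guarantee less than $L$. Both quantities are explicit.
3. We prove a lower bound along every price path. For proportional prices it identifies the minimax regret up to an additive constant, which is zero for equal prices.

Section II reviews earlier work, Section III gives the model, and Section IV states the results. Section V rewrites the aging cost, and Section VI presents the policy and its analysis. Section VII gives examples and Section VIII concludes. The longer proofs are in the appendices.

## II. Background and Prior Works

The threshold policy comes from [1] and its preliminary version [2]. It is applied to bidding in [3], with the penalty price fixed at an expected value. To our knowledge, the constant of [1] is the best existing regret guarantee for this problem, and no lower bound was known. Later controllers with cycle-based costs include the reinforcement learning methods of [4], [5], which are evaluated numerically.

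Other online guarantees for storage concern different models. Chau, Zhang and Chen [6] obtain competitive ratios under varying prices without cycle aging. Umenberger and Osguthorpe Rasmussen [7] treat degradation as a lifetime budget, which is the only link between rounds. Asgari and Neely [8] measure regret against a class of fixed policies. Our benchmark is the offline optimum with the exact rainflow cost.

We build on several known ideas. Brokate, Dreßler and Krejčí [9] express rainflow damage through hysteresis operators. Ghomrasni and Łochowski [10] relate the play operator to truncated variation and its minimality property. Xu et al. [11] divide a battery into segments of increasing marginal aging cost. Lemma 2 below is a version of these facts adapted to SoC limits. We prove it for completeness and do not claim it as new. Greedy operation of a single store is studied in [12], and variation budgets in [13]. Potential functions and lower bounds from random inputs are standard tools [14].

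## III. Model

### A. Battery Operations

We shift the SoC so that $x_t\in[0,C]$, with $x_0$ given, and write $\delta_t=x_t-x_{t-1}$. At step $t$ the controller sees an instruction $s_t\in[-\sigma,\sigma]$ and prices $a_t,b_t\ge0$, and then chooses $\delta_t$. Instructions are in SoC units, and positive values ask for charging.

We consider two action sets. In the *restricted* set, $\delta_t$ lies between $0$ and $s_t$. In the *unrestricted* set, it is limited only by the SoC range and a power rating of at least $\sigma$. All results hold for both. Our policies use only restricted actions, and our upper bounds hold against every profile in $[0,C]$.

### B. Cycle Counting and Degradation Cost

We use four-point rainflow counting, as in [1]. List the local extrema of the profile, including its endpoints. Whenever the middle one of three consecutive ranges is no larger than the other two, record it as two half cycles and delete its endpoints. When no such range remains, record each remaining range as one half cycle.

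If the recorded depths are $u_i$, the aging cost is $f(\mathbf x)=\sum_i\psi(u_i)$. The half-cycle cost $\psi$ is continuous, increasing and strictly convex on $[0,C]$, with $\psi(0)=0$.

### C. Optimization Problem

The total cost is

$$
J(\mathbf x)=\sum_{t=1}^T\big[a_t(s_t-\delta_t)^+ + b_t(\delta_t-s_t)^+\big]+f(\mathbf x). \tag{1}
$$

The regret of a policy is its cost minus the offline minimum $J^*$. For a randomized policy we take the expectation. The regret analysis in [1] is the restricted case with $\psi=EB\Phi/2$ and constant prices $a=E\theta/\eta_c$, $b=E\pi\eta_d$, in the notation of that paper.

## IV. Main Results

Let $w(q)$ maximize $qu-\psi(u)$ over $u\in[0,C]$, and let $\Gamma(q)$ be the maximum value. These are the best depth and the best profit of a half cycle at price $q$. The function $w$ is continuous and nondecreasing, and it vanishes for $q\le0$. Moreover,

$$
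\Gamma(q)=\int_0^q w(r)\,dr,\qquad \psi(u)=\int_0^\infty (u-w(q))^+\,dq. \tag{2}
$$

The second identity holds because both sides vanish at zero and have the same derivative almost everywhere.

Write $p=(a+b)/2$ and $d=|a-b|/2$, and define

$$
\begin{aligned}
G(a,b)&=\int_0^d [w(p+r)-w(p-r)]\,dr=\Gamma(a)+\Gamma(b)-2\Gamma(p),\\
L(a,b)&=\int_0^d [w(p)-w(p-r)]\,dr .
\end{aligned} \tag{3}
$$

Join the successive points $(a_t,b_t)$ by straight segments. Along this path, set $\omega=|w(a)-w(b)|$ and

$$
\begin{aligned}
V_0&=\int w(p)\max\{da,db,0\},\\
V&=\int \Big[w(\min\{a,b\})\max\{da,db,0\}+\omega\max\{|da|,|db|\}\Big].
\end{aligned} \tag{4}
$$

Neither quantity changes when prices are repeated or segments are subdivided. They satisfy

$$
V_0\le V\le V_0+\int\omega\max\{|da|,|db|\},\qquad V\le C\sum_{t=2}^T\max\{|a_t-a_{t-1}|,|b_t-b_{t-1}|\}.
$$

**Theorem 1 (Online guarantee).** *For every horizon, initial SoC, signal and price sequence, the policy of Section VI-A has regret at most $G(a_T,b_T)+V$.*

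The bound holds path by path, so it also covers random prices with any distribution. For the converse, let $N=\lceil C/\sigma\rceil$, the number of steps needed to cross the SoC range.

**Theorem 2 (Lower bounds).** *The following hold for every initial SoC and every randomized online policy, even one that knows the horizon and all prices in advance.*

*(i) At fixed prices $(a,b)$, the supremum of the regret over horizons and signals is at least $L(a,b)$.*

*(ii) Take any prices $(a^j,b^j)$, $0\le j\le n$, with means $p^j$, and any $\gamma\in(0,1)$. Put*

$$
\mu_j=\max\{a^j-a^{j-1},\,b^j-b^{j-1},\,0\},\qquad M_j=\max\{|a^j-a^{j-1}|,\,|b^j-b^{j-1}|\}.
$$

*There is a schedule that visits these prices in order, holding each for at most $3N$ steps, on which some signal forces regret at least*

$$
(1-\gamma)\sum_{j=1}^n\mu_j\,w\!\Big(p^{j-1}-\frac{M_j}{2\gamma}\Big). \tag{5}
$$

Subdivide any price path more and more finely, and take $\gamma=(\max_jM_j)^{1/2}$. Then (5) tends to $V_0$, by uniform continuity of $w$. Thus a path traversed in small enough steps forces regret arbitrarily close to $V_0$.

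We next compare with [1] at fixed prices, say $a\ge b$ and $w(a)<C$. Put $J_v(u)=\psi(u)-au$ and $J_w(u)=\psi(u)-bu$. The constant in Theorem 3 of [1] is

$$
2[J_w(w(p))-J_w(w(b))]+[J_v(w(p))-J_v(w(a))]=2L+(G-L)=G+L.
$$

Here we read the half-cycle costs in [1] as aging minus avoided penalty, and the half-cycle depths as their minimizers. This corrects a sign and a factor of two in the printed formulas. Section VII shows that the threshold policy can incur all of $G+L$.

**Corollary 1 (Fixed prices).** *Our policy has regret at most $G$, and the minimax regret lies in $[L,G]$. If $w$ is concave between the two prices, then*

$$
G\le 2L\qquad\text{and}\qquad G\le\tfrac23(G+L).
$$

*This applies whenever $\psi(u)\propto u^\beta$ with $\beta\ge2$. If $w(p)=C$, then $G=L$ and the policy is exactly minimax.*

*Proof.* The first claim is Theorems 1 and 2(i) with $V=0$. Concavity gives $w(p+r)-w(p)\le w(p)-w(p-r)$, so $G\le2L$ by (3). For a power law, $w(q)=\min\{C,cq^{1/(\beta-1)}\}$ is concave on $q\ge0$. If $w(p)=C$, the two integrands in (3) agree. ∎

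The stress function used in [1] has $\beta=2.03$.

Finally, suppose that $a_t=(1+\kappa)p_t$ and $b_t=(1-\kappa)p_t$ for a fixed $\kappa\in[-1,1]$. This is the case of a single market price and constant conversion efficiencies. Then

$$
V_0=(1+|\kappa|)\sum_{t=2}^T[\Gamma(p_t)-\Gamma(p_{t-1})]^+. \tag{6}
$$

Let $R^*(v)$ be the infimum, over online policies, of the worst regret on such instances with $V_0\le v$.

**Theorem 3 (Minimax regret).** *For every $v\ge0$,*

$$
v\le R^*(v)\le v+2|\kappa|\psi(C).
$$

*In particular, $R^*(v)=v$ for equal prices. The upper bound is achieved by running the policy of Section VI-A with prices $(p_t,p_t)$, which requires no knowledge of $v$.*

## V. Virtual Stores and the Aging Cost

For each size $u\in[0,C]$, imagine a store that absorbs the battery's moves and spills whatever does not fit. Its initial content is left free, subject to the SoC limits, so we track an interval $I_t(u)=[\underline y_t(u),\overline y_t(u)]$ of possible contents. With $[y]_u=\min\{u,\max\{0,y\}\}$, define

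$$
I_0(u)=\big[(u-C+x_0)^+,\ \min\{u,x_0\}\big],\qquad I_t(u)=[I_{t-1}(u)+\delta_t]_u. \tag{7}
$$

The unavoidable spill at step $t$ is

$$
A_t(u)=\operatorname{dist}\big(I_{t-1}(u)+\delta_t,[0,u]\big)=(\underline y_{t-1}(u)+\delta_t-u)^++(-\delta_t-\overline y_{t-1}(u))^+.
$$

Call a function of $u$ *regular* if it is nondecreasing and 1-Lipschitz. Regularity is preserved by maxima, minima and adding constants, so $\underline y_t$ and $\overline y_t$ are regular. Both equal $x_t$ at $u=C$. Hence

$$
\overline y_t(u)\le x_t,\qquad u-\underline y_t(u)\le C-x_t. \tag{8}
$$

A difference of two regular functions is 1-Lipschitz.

**Lemma 1.** *For a compact interval $I$, a real number $e$, and $y,y'\in[0,u]$,*

$$
\operatorname{dist}(I+e,[0,u])+\operatorname{dist}(y',[I+e]_u)\le\operatorname{dist}(y,I)+|e-(y'-y)|.
$$

*Proof.* Let $v\in I$ be nearest to $y$, and let $k=[v+e]_u$. Since $k$ lies between $v+e$ and $y'$,

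$$
|v+e-k|+|k-y'|=|v+e-y'|\le|v-y|+|e-(y'-y)|.\qquad ∎
$$

Below, $\Delta y_t=y_t-y_{t-1}$.

**Lemma 2.** *For every profile in $[0,C]$:*

*(i) $f(\mathbf x)=\sum_t\int_0^\infty A_t(w(q))\,dq$.*

*(ii) Every sequence $y_t\in[0,u]$ with $y_0\in I_0(u)$ satisfies $\sum_t|\delta_t-\Delta y_t|\ge\sum_tA_t(u)$.*

*(iii) There are regular functions $y_t$ with $y_t(u)\in I_t(u)$, $y_t(u)=[y_{t-1}(u)+\delta_t]_u$ and $|\delta_t-\Delta y_t(u)|=A_t(u)$.*

The proof is in Appendix A.

## VI. Online Policy

### A. Control Policy Formulation

At step $t$, let $(a,b)$ be the current prices. Abbreviate $\underline y\langle q\rangle=\underline y_{t-1}(w(q))$ and $\overline y\langle q\rangle=\overline y_{t-1}(w(q))$.

**Algorithm 1.**

1. If $a\ge b$, set
$$
U=w(a)-\underline y\langle a\rangle,\qquad D=\min_{b\le q\le p}\max\{\overline y\langle q\rangle,\ \underline y\langle 2p-q\rangle\}. \tag{9}
$$
2. If $a<b$, set
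$$
D=\overline y\langle b\rangle,\qquad U=\min_{a\le q\le p}\max\{w(q)-\underline y\langle q\rangle,\ w(2p-q)-\overline y\langle 2p-q\rangle\}.
$$
3. Apply $\delta_t=\min\{U,\max\{-D,s_t\}\}$ and update (7).

The two cases are exchanged by the *reflection* $x\mapsto C-x$, $s\mapsto-s$, $a\leftrightarrow b$, which sends each content $y$ to $u-y$. The reflection preserves all costs, so it suffices to analyze steps with $a\ge b$.

For $a>b$, the policy charges up to depth $w(a)$ but limits repeated cycling to depth $w(p)$. It stops an initial discharge at depth $w(b)$, unless the upper SoC limit makes extra room valuable. For constant equal prices it reduces to the policy of [1].

The functions $\underline y_t$ and $\overline y_t$ are piecewise linear with slopes $0$ and $1$. An update replaces an initial stretch of slopes by one piece, so each function can be kept on a stack. The minimum in (9) can be found by bisection.

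We will use three properties of (9).

- **(P1)** $\overline y\langle b\rangle\le D\le\overline y\langle p\rangle$.
- **(P2)** For every $q\in[b,p]$, $D$ lies between $\overline y\langle q\rangle$ and $\underline y\langle 2p-q\rangle$.
- **(P3)** $w(q)-\underline y\langle q\rangle$ is at most $U$ for $q\le a$, and at least $U$ for $q\ge a$.

Property (P1) follows from monotonicity and the choice $q=p$ in (9). In (P2), the definition bounds $D$ by the larger number. It is at least the smaller one, because $\overline y\langle r\rangle\ge\overline y\langle q\rangle$ for $r\ge q$ and $\underline y\langle 2p-r\rangle\ge\underline y\langle 2p-q\rangle$ for $r\le q$. Property (P3) is regularity. By (8) and (P1), the policy respects the SoC limits.

### B. Optimality Gap to the Offline Problem

Fix any competing profile $\mathbf x^*$ starting at $x_0$. Let $\delta_t^*$ and $A_t^*$ be its moves and spills, and let $y_t^*$ be the functions given by Lemma 2(iii). Unstarred quantities belong to the policy. Its cost at step $t$ is

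$$
c_t=a_t(s_t-\delta_t)^++b_t(\delta_t-s_t)^++\int_0^\infty A_t(w(q))\,dq,
$$

and $c_t^*$ is defined in the same way. By Lemma 2(i), these costs sum to $J(\mathbf x)$ and $J(\mathbf x^*)$.

For $u\le u'$, define

$$
\begin{aligned}
S_t(u)&=\operatorname{dist}(y_t^*(u),I_t(u)),\\
K_t(u,u')&=\big[\underline y_t(u),\ \min\{\overline y_t(u),\underline y_t(u')\}\big],\\
H_t(u,u')&=\operatorname{dist}(y_t^*(u),K_t(u,u'))+\underline y_t(u')-y_t^*(u').
\end{aligned}
$$

For $a\ge b$, the potential is

$$
\Psi_t(a,b)=\int_0^bS_t(w(q))\,dq+\int_b^pH_t\big(w(q),w(2p-q)\big)\,dq. \tag{10}
$$

For $a\le b$ it is defined by reflection. The definitions agree when $a=b$. The second integral pairs each level $q$ with the level $2p-q$, and this pairing handles unequal prices.

**Lemma 3 (One step).** $c_t+\Psi_t(a_t,b_t)\le c_t^*+\Psi_{t-1}(a_t,b_t)$.

**Lemma 4 (Price change).** *For fixed $t$, the increase of $\Psi_t$ along a segment of prices is at most that segment's contribution to $V$.*

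**Lemma 5 (Endpoints).** $\Psi_0(a,b)\le0$ *and* $\Psi_T(a,b)\ge-G(a,b)$.

These lemmas are proved in Appendix B.

*Proof of Theorem 1.* Summing Lemma 3 over $t$ gives

$$
J(\mathbf x)-J(\mathbf x^*)\le\Psi_0(a_1,b_1)-\Psi_T(a_T,b_T)+\sum_{t=1}^{T-1}\big[\Psi_t(a_{t+1},b_{t+1})-\Psi_t(a_t,b_t)\big].
$$

By Lemmas 4 and 5, the right side is at most $G(a_T,b_T)+V$. ∎

## VII. Examples

### A. Fixed Prices

Let $a>b$, with slack SoC limits, and send a long discharge, a long charge and a long discharge. The threshold policy makes three half cycles of depth $w(p)$. An offline controller can use depths $w(b),w(a),w(b)$, which saves exactly $G+L$. The improvement in Corollary 1 therefore requires a change of policy.

For instance, take $\psi(u)=u^2/2$, $C=8$, $x_0=4$, $a=3$ and $b=1$. Then $G=1$ and $L=1/2$. Direct calculation gives the following.

| Controller | Depths | Avoided penalty minus aging |
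|---|---|---|
| Threshold policy [1] | 2, 2, 2 | 4 |
| Algorithm 1 | 1, 3, 2 | 5 |
| Offline | 1, 3, 1 | 5.5 |

### B. Time-Varying Prices

Keep the same battery, and let a common price $a_t=b_t$ rise from $1$ to $3$ and fall back, $k$ times in all. A threshold fixed at depth $2$ loses $1/2$ on each long half cycle run at either extreme price. Its regret therefore grows with the number of cycles.

Algorithm 1 has regret at most $k[\Gamma(3)-\Gamma(1)]=4k$, however many cycles occur. By Theorem 2(ii), no policy can guarantee a smaller number for all such schedules.

## VIII. Conclusion and Future Work

We extended the constant-gap guarantee of [1] to arbitrary price sequences and reduced its constant. For proportional prices, the unavoidable cost of price uncertainty is the upward variation (6), up to an additive constant that vanishes when the prices are equal.

Two gaps remain. For fixed unequal prices, we locate the minimax regret only within $[L,G]$ in general. When the price ratio also varies, we do not know how much of $V-V_0$ is necessary.

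## Appendix A: Proof of Lemma 2

**Part (i).** By (2), it suffices to show that $\sum_tA_t(u)=\sum_i(u_i-u)^+$. Splitting or merging moves in the same direction changes neither the final interval nor the total spill. We may therefore work with the sequence of extrema.

Consider an extracted range $r$ and suppose, by reflection, that it is a descent. The preceding rise has length at least $r$, so every possible content is then at least $\min\{r,u\}$. Now descend by $r$ and rise by $r$.

- If $r\le u$, nothing spills and the interval is restored.
- If $r>u$, the interval starts and ends as $\{u\}$, and each move spills $r-u$.

Thus the extraction lowers the total spill by exactly $2(r-u)^+$.

It remains to treat a profile with ranges $r_1,r_2,\dots$ from which nothing can be extracted. For each $i$, either $r_i\le r_{i-1}$ or $r_1<\dots<r_i$, since otherwise some range would be no larger than both neighbors. Suppose move $i$ is a rise. We show that it spills $(r_i-u)^+$.

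In the first case, the preceding descent leaves $\overline y\le(u-r_{i-1})^+$. If $r_{i-1}\ge u$, the store is empty and the claim follows. Otherwise $r_i<u$ and nothing spills.

In the second case, the rise starts at the running minimum $m$ of the profile. The quantity $h_t=x_t+u-\underline y_t(u)$ satisfies

$$
h_0=\min\{C,x_0+u\},\qquad h_t\ge\min\{h_{t-1},x_t+u\}.
$$

So the room $u-\underline y$ at the start of the rise lies between $\min\{C-m,u\}$ and $u$. As $r_i\le C-m$, the spill is again $(r_i-u)^+$.

**Part (ii).** Apply Lemma 1 with $I=I_{t-1}(u)$, $e=\delta_t$, $y=y_{t-1}$ and $y'=y_t$, and sum over $t$.

**Part (iii).** Set $y_T=\underline y_T$. Going backward, let $y_{t-1}(u)$ be the point of $I_{t-1}(u)$ nearest to $y_t(u)-\delta_t$. This is the median of three regular functions, so it is regular.

If $I_{t-1}(u)+\delta_t$ meets $[0,u]$, then $I_t(u)$ is their intersection. Hence $\Delta y_t=\delta_t$ and $A_t(u)=0$. Otherwise $I_t(u)$ consists of the nearer endpoint of $[0,u]$, and $y_{t-1}+\delta_t$ lies beyond that endpoint by exactly $A_t(u)$. The stated identities hold in both cases. ∎

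## Appendix B: Proofs of Lemmas 3–5

Throughout, $a\ge b$.

### A. Proof of Lemma 3

Drop the index $t$ from $a,b,s,\delta,A$. Since $ae^++b(-e)^+=b|e|+2(p-b)e^+$,

$$
\begin{aligned}
c_t={}&\int_0^b\big[|s-\delta|+A(w(q))\big]dq\\
&+\int_b^p\big[2(s-\delta)^++A(w(q))+A(w(2p-q))\big]dq+\int_a^\infty A(w(q))\,dq .
\end{aligned}
$$

The same identity holds for $c_t^*$. We compare the three integrands in turn.

*Levels $q>a$.* By (P1) and (P3), $A(w(q))=0$, while $A^*(w(q))\ge0$.

*Levels $q<b$.* Let $u=w(q)$. If $\delta\ne s$, then (P1) and (P3) show that all of $I_{t-1}(u)+\delta$ is at or beyond the end of $[0,u]$ toward which $s$ points. Whether or not $\delta=s$, it follows that

$$
[I_{t-1}(u)+s]_u=I_t(u),\qquad \operatorname{dist}(I_{t-1}(u)+s,[0,u])=|s-\delta|+A(u). \tag{11}
$$

Lemma 1 and Lemma 2(iii) now give

$$
|s-\delta|+A(u)+S_t(u)-S_{t-1}(u)\le|s-\Delta y_t^*(u)|\le|s-\delta^*|+A^*(u).
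$$

*Paired levels.* Let $q\in[b,p]$, $u=w(q)$, $u'=w(2p-q)$ and $K_t=K_t(u,u')$. We claim that

$$
[K_{t-1}+s]_u=K_t, \tag{12}
$$

$$
2(s-\delta)^++A(u)+A(u')+\Delta\underline y_t(u')-s=\operatorname{dist}(K_{t-1}+s,[0,u]). \tag{13}
$$

For (12), the update (7) and $u\le u'$ give $K_t=[K_{t-1}+\delta]_u$. If $\delta=U<s$, then $K_{t-1}+\delta$ lies at or above $u$, by (P3). If $\delta=-D>s$, it lies at or below $0$, by (P2). In both cases, replacing $\delta$ by $s$ leaves the clipped interval unchanged.

For (13), first let $s\ge0$. Then $A(u')+\Delta\underline y_t(u')=\delta$, so the left side equals

$$
s-\delta+(\underline y_{t-1}(u)+\delta-u)^+=(\underline y_{t-1}(u)+s-u)^+.
$$

The equality uses (P3) when $\delta<s$. The result is the required distance.

Now let $s<0$, and put $e=-\delta=\min\{|s|,D\}$, $m=\overline y_{t-1}(u)$ and $m'=\underline y_{t-1}(u')$. By (P1), $A(u')=0$. The left side of (13) is therefore

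$$
|s|+(e-m)^+-\min\{e,m'\}.
$$

By (P2), $e\le\max\{m,m'\}$, so this equals $|s|-\min\{e,m,m'\}$. Also by (P2), $D\ge\min\{m,m'\}$, so it equals $(|s|-\min\{m,m'\})^+$. This proves (13).

Apply Lemma 1 to $K_{t-1}$ with shift $s$ and the points $y_{t-1}^*(u),y_t^*(u)$. Substitute (12) and (13), and add $s-\Delta y_t^*(u')$ to both sides. We obtain

$$
\begin{aligned}
&2(s-\delta)^++A(u)+A(u')+H_t(u,u')-H_{t-1}(u,u')\\
&\qquad\le|s-\Delta y_t^*(u)|+s-\Delta y_t^*(u')\\
&\qquad\le|s-\delta^*|+A^*(u)+(s-\delta^*)+A^*(u')\\
&\qquad=2(s-\delta^*)^++A^*(u)+A^*(u').
\end{aligned}
$$

Integrating the three comparisons proves the lemma. ∎

### B. Proof of Lemma 4

Drop the index $t$. Put $\alpha(u)=(\underline y(u)-y^*(u))^+$ and $\beta(u)=(y^*(u)-\overline y(u))^+$. At most one of them is nonzero, and both are at most $u$. We have $S=\alpha+\beta$ and $H(u,u)=2\alpha(u)$.

The function $S$ is Lipschitz, and $H$ is 1-Lipschitz in each argument. For the first argument, note that

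$$
\operatorname{dist}(y^*(u),K)=\max\big\{0,\ \underline y(u)-y^*(u),\ y^*(u)-\min\{\overline y(u),\underline y(u')\}\big\}
$$

is a maximum of differences of regular functions of $u$. For the second, write

$$
H(u,u')=\alpha(u)+\max\{\underline y(u')+\beta(u),\ y^*(u)\}-y^*(u'),
$$

which is a difference of regular functions of $u'$.

In the coordinates $(p,d)$,

$$
\Psi=\int_0^{p-d}S(w(q))\,dq+\int_0^dH(w(p-r),w(p+r))\,dr.
$$

Make a step $(\Delta p,\Delta d)$ of size $h$ within the region $a\ge b\ge0$. Evaluate $\alpha$ and $\beta$ at $w(b)$. Up to $o(h)$, there are three contributions.

1. The first integral changes by $(\alpha+\beta)(\Delta p-\Delta d)$.
2. Moving the upper limit of the second integral contributes $H(w(b),w(a))\Delta d$. This is at most $2\alpha\Delta d+\omega|\Delta d|$.
3. Shifting its integrand contributes at most $\int_{-d}^d|w(p+\Delta p+r)-w(p+r)|\,dr$. Since $w$ is monotone and continuous, this is $\omega|\Delta p|+o(h)$.

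Now $\Delta a=\Delta p+\Delta d$ and $\Delta b=\Delta p-\Delta d$. The total is therefore at most

$$
\alpha\Delta a+\beta\Delta b+\omega\max\{|\Delta a|,|\Delta b|\}+o(h),
$$

and $\alpha\Delta a+\beta\Delta b\le w(b)\max\{\Delta a,\Delta b,0\}$.

The error terms are uniform along a segment, because $w$ is uniformly continuous. Summing over finer and finer subdivisions gives the integral $V$ in (4). A segment that crosses $a=b$ is split there, and reflection handles the other part. ∎

### C. Proof of Lemma 5

Both profiles start at $x_0$, so $y_0^*(u)\in I_0(u)$ for all $u$. Hence $S_0=0$, and

$$
\operatorname{dist}(y_0^*(u),K_0)=(y_0^*(u)-\underline y_0(u'))^+\le y_0^*(u')-\underline y_0(u').
$$

Thus $H_0\le0$, and so $\Psi_0\le0$.

At time $T$ we have $S_T\ge0$ and $\operatorname{dist}(y_T^*(u),K_T)\ge y_T^*(u)-\underline y_T(u')$. Therefore

$$
H_T(u,u')\ge y_T^*(u)-y_T^*(u')\ge-(u'-u).
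$$

Integrating and using (3) gives $\Psi_T\ge-G$. ∎

## Appendix C: Proof of Theorem 2

### A. Phases and Local Improvements

A *charging phase* consists of $N$ steps with $s_t=\sigma$ at constant prices. A *discharging phase* has $s_t=-\sigma$ instead. For a signal made of phases, let $\xi_0=x_0$ and let $\xi_i$ be the policy's SoC after phase $i$.

Define $\Lambda(\xi)$ as $f(\xi)$ plus one term for each phase, at that phase's prices. The term is $a(N\sigma-\Delta\xi_i)$ for charging and $b(N\sigma+\Delta\xi_i)$ for discharging.

The true penalty is at least this linear penalty. Also $f(\mathbf x)\ge f(\xi)$, by sampling the contents in Lemma 2(iii) and applying Lemma 2(ii). Conversely, any sequence $\xi'$ in $[0,C]$ starting at $x_0$ can be realized by linear interpolation, at cost exactly $\Lambda(\xi')$. Hence

$$
J(\mathbf x)-J^*\ge\Lambda(\xi)-\Lambda(\xi'). \tag{14}
$$

For the restricted action set, $\xi'$ must move in the instructed direction in every phase. Each modification below preserves this property.

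Apply Lemma 2(iii) to $\xi$, and put $z_i(u)=\xi_i-y_i(u)$. The *windows* $[z_i(u),z_i(u)+u]$ contain $\xi_i$ and lie in $[0,C]$, by (8). By regularity they are nested in $u$. Moreover,

$$
f(\xi)=\int_0^\infty\sum_i|\Delta z_i(w(q))|\,dq.
$$

By Lemma 2(ii), any windows of the same lengths that contain $\xi'$, with the initial window unchanged, bound $f(\xi')$ from above in the same way. This justifies two operations at indices $i\ge1$.

- **Copy.** Replace $\xi_i$ and its windows by $\xi_{i-1}$ and its windows. By the triangle inequality, the aging bound does not increase.
- **Extend at level $q>0$.** Move $\xi_i$ a distance $e$ within its window of size $w(q)$. Keep the windows at levels above $q$, and translate those below $q$ with the point. The aging bound increases by at most $2qe$.

These bounds add over operations at distinct indices, provided that no point being copied from is itself changed.

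Finally, $\Delta y_i$ lies between $0$ and $\Delta\xi_i$. So moving $\xi_i$ to the bottom and $\xi_{i+1}$ to the top of their windows of size $u$ takes total distance

$$
y_i(u)+u-y_{i+1}(u)\ge\big(u-(\xi_{i+1}-\xi_i)^+\big)^+. \tag{15}
$$

The reflected statement also holds.

### B. Fixed Prices

Assume $a>b$, and let $R<\infty$ be the supremum in part (i). Fix $q\in(b,p)$. Send $2n+1$ alternating phases, beginning with charging, and put $m_j=(\xi_{2j-1}-\xi_{2j})^+$.

For each $j\le n$, extend $\xi_{2j-1}$ to the top and $\xi_{2j}$ to the bottom of their windows at level $q$. Each unit of movement saves $a+b=2p$ in penalties and adds at most $2q$ in aging. By (14) and (15),

$$
R\ge2(p-q)\sum_{j=1}^n\mathbb E\,(w(q)-m_j)^+.
$$

Hence some $j$ satisfies $\mathbb E(w(q)-m_j)^+\le R/(2n(p-q))$.

Now replace all instructions after phase $2j$ by zero. The law of $m_j$ is unchanged, and later steps cannot reduce the policy's cost. If $m_j>w(b)$, let the competitor shorten the last discharge to $w(b)$ and then rest.

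A discharge of length $m$ spills $(m-\overline y(u))^+$, where $\overline y(u)\le u$. At size $u$, the shortening therefore saves at least $(m_j-u)^+-(w(b)-u)^+$. By (2), it saves at least $\psi(m_j)-\psi(w(b))$ in aging, while adding $b(m_j-w(b))$ in penalties.

The net saving is at least $\phi(m_j)$, where $\phi(m)=\psi(m)-bm+\Gamma(b)$ for $m\ge w(b)$ and $\phi(m)=0$ otherwise. This function is nondecreasing, with slope at most $p-b$ on $[0,w(q)]$. Consequently,

$$
R\ge\mathbb E\,\phi(m_j)\ge\phi(w(q))-\frac{(p-b)R}{2n(p-q)}.
$$

Let $n\to\infty$ and then $q\uparrow p$. This gives $R\ge\phi(w(p))=L$. The case $a<b$ follows by reflection, and $a=b$ is trivial. ∎

### C. Time-Varying Prices

Use $n$ blocks of three phases. In block $j$, the first two phases have prices $(a^{j-1},b^{j-1})$ and the third has prices $(a^j,b^j)$. This schedule is deterministic.

If $\mu_j=0$, send any three phases and modify nothing. Otherwise, by reflection within the block, suppose $\mu_j=a^j-a^{j-1}$. Send a discharging phase and then a charging phase. Make the third phase discharging with probability $\gamma$ and charging otherwise, using an independent coin.

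Let $\xi,\xi^+$ denote the SoC after the first and second phases of the block, and put

$$
m=(\xi^+-\xi)^+,\qquad q=p^{j-1}-\frac{M_j}{2\gamma}.
$$

The variable $m$ is independent of the coin for this block.

*The third phase is charging.* If $m>0$, copy $\xi$ onto $\xi^+$. This postpones $m$ units of charge until the price has risen, and saves at least $\mu_jm$.

*The third phase is discharging.* If $q>0$, extend $\xi$ to the bottom and $\xi^+$ to the top of their windows at level $q$. Each unit of movement saves at least $2p^{j-1}-M_j$ in penalties and adds at most $2q$ in aging. The net saving per unit is at least

$$
M_j\frac{1-\gamma}{\gamma}\ge\mu_j\frac{1-\gamma}{\gamma}.
$$

By (15), the total distance is at least $(w(q)-m)^+$. If $q\le0$, that quantity is zero and we modify nothing.

The expected saving in block $j$ is thus at least

$$
(1-\gamma)\mu_j\,\mathbb E\big[m+(w(q)-m)^+\big]\ge(1-\gamma)\mu_jw(q).
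$$

The last point of each block is unchanged, and the savings add over blocks. By (14), the regret averaged over the coins is at least (5). Some outcome of the coins therefore gives a signal with at least this regret. ∎

## Appendix D: Proof of Theorem 3

**Lower bound.** The case $v=0$ is trivial. Otherwise choose $\bar p$ with $(1+|\kappa|)\Gamma(\bar p)=v$, which is possible because $\Gamma$ is continuous and unbounded. Raise the mean price from $0$ to $\bar p$ in $n$ equal steps, so that $V_0=v$. Apply Theorem 2(ii) with $\gamma=n^{-1/2}$. As $n\to\infty$, (5) tends to $v$.

**Upper bound.** Run Algorithm 1 with prices $(p_t,p_t)$. Put $\rho(e)=|e|+\kappa e$. This function is nonnegative, subadditive, and additive on numbers of the same sign. The true penalty at step $t$ is $p_t\rho(s_t-\delta_t)$.

For any profile, take the functions of Lemma 2(iii) and define

$$
B_t(u)=\delta_t-\Delta y_t(u),\qquad \tilde f=\sum_t\int_0^\infty\rho\big(B_t(w(q))\big)\,dq.
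$$

By (8), $x_t-y_t(u)\in[0,C-u]$, so $|\sum_tB_t(u)|\le C-u$. Then (2) gives $|\tilde f-f|\le|\kappa|\psi(C)$. It therefore suffices to prove regret at most $V_0$ with $\tilde f$ in place of $f$.

Fix a competitor, and set

$$
\tilde S_t(u)=\min_{y\in I_t(u)}\rho\big(y-y_t^*(u)\big).
$$

Then $\tilde S_0=0$ and $0\le\tilde S_t(u)\le(1+|\kappa|)u$.

For $q>p_t$, the policy has $B_t(w(q))=0$, by (P1) and (P3). For $q<p_t$, let $u=w(q)$, let $y$ attain $\tilde S_{t-1}(u)$, and put $k=[y+s_t]_u$. By (11), $k\in I_t(u)$ and

$$
|y+s_t-k|\ge|s_t-\delta_t|+|B_t(u)|.
$$

The three numbers inside the absolute values have the sign of $s_t$ or vanish. Also, $k$ lies between $y+s_t$ and $y_t^*(u)$. Hence

$$
\begin{aligned}
\rho(s_t-\delta_t)+\rho(B_t(u))+\tilde S_t(u)&\le\rho(y+s_t-k)+\rho(k-y_t^*(u))\\
&=\rho(y+s_t-y_t^*(u))\\
&\le\tilde S_{t-1}(u)+\rho(s_t-\delta_t^*)+\rho(B_t^*(u)).
\end{aligned}
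$$

Integrating over $q$ gives the one-step inequality of Lemma 3 for the modified costs, with potential $\int_0^{p_t}\tilde S_t(w(q))\,dq$. This potential starts at zero and is never negative. A change of price from $p_{t-1}$ to $p_t$ raises it by at most $(1+|\kappa|)[\Gamma(p_t)-\Gamma(p_{t-1})]^+$. Summing over $t$ and using (6) bounds the modified regret by $V_0$. ∎
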